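# Delsarte's theorem over Frobenius rings, and the rings that carry two-weight codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Byrne, Kiermaier and Sneyd proved that the homogeneous weights of a regular projective two-weight code $C$ over a finite Frobenius ring $R$ are $du$ and $d(u+1)$, where $d$ divides $|C|$. We show that $|R|$, $|C|$ and $d$ are always powers of one prime, so Delsarte's theorem for fields holds verbatim. If the strongly regular graph of $C$ is primitive, we show that $R$ has composition length at most three. This bound is sharp. We decide which rings occur, except for chain rings of length three and two rings of order eight.

## 1. Introduction

Throughout, $R$ is a finite Frobenius ring, not necessarily commutative, with unit group $U$. We write $\ell(R)$ for the composition length of the right module $R_R$. The homogeneous weight $w$ is scaled to have average value $|U|$, which makes it integer-valued.

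A *code* is a left submodule $C\le R^n$. We use the following terms from [2, 3].

- $C$ is *regular* if every coordinate projection $C\to R$ is onto.
- $C$ is *projective* if the columns of a generator matrix generate distinct right modules. For a regular code, this says that there are no $i\ne j$ and $u\in U$ with $c_j=c_iu$ for all $c\in C$.
- $C$ is a *two-weight code* if its nonzero words have exactly two weights $w_1,w_2$, with $0<w_1<w_2$. Thus "proper" is part of the definition, as in [2].

The graph $\Gamma(C)$ joins two codewords when their difference has weight $w_1$. A regular projective two-weight code is *primitive* if $\Gamma(C)$ and its complement are connected.

### Previous results

Delsarte [1] proved that a projective two-weight code over a field of characteristic $p$ has weights $p^au$ and $p^a(u+1)$, and that $\Gamma(C)$ is strongly regular. Byrne, Greferath and Honold [2] extended strong regularity to regular projective codes over Frobenius rings. The main theorem of Byrne, Kiermaier and Sneyd [3, Corollary 16] is that such codes satisfy
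$$w_1=du,\qquad w_2=d(u+1),\qquad d \text{ divides } |C|.$$
Their computer search over rings other than fields found only codes whose order is the square of a prime power. It left sixteen other orders up to 1300 undecided, and it left 82 parameter sets of unknown graphs undecided.

Honold [4] and Byrne and Sneyd [5] treat the wider class of modular codes, and [5] constructs modular two-weight codes over arbitrary Frobenius rings. Classification results for regular projective codes are known over chain rings, under extra hypotheses:

- Shi et al. [6, 7] treat codes over $\mathbb Z_{p^m}$ whose columns form a cap.
- Tang and Suprijanto [8], for $\mathbb Z_4$, and Li and Shi [9], for commutative chain rings, determine the parameters of the Plotkin-optimal codes. These are the imprimitive ones.

To my knowledge, no general restriction on the ring $R$ was known.

### New results

**Theorem A.** *Let $C$ be a regular two-weight code over $R$, not necessarily projective. Then $|R|$ and $|C|$ are powers of one prime $p$. If $C$ is projective, there are integers $a\ge0$ and $u\ge1$ such that $p^a$ divides $|C|$ and*
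$$w_1=p^au,\qquad w_2=p^a(u+1).$$

Regularity is needed. The modular code $\{(a,2a,\dots,5a,b,2b,\dots,5b)\}$ over $\mathbb Z_6$ has order 36 and weights 12 and 24.

**Theorem B.** *Let $C$ be a primitive regular projective two-weight code over $R$. Then $\ell(R)\le3$. More precisely, $R$ is one of the following rings, where $q$ and $q'$ are powers of the same prime $p$:*

1. *$\mathbb F_q$, $\ \mathbb F_q\times\mathbb F_{q'}$, $\ M_2(\mathbb F_q)$, or a chain ring of length 2;*
2. *$\mathbb F_2\times\mathbb F_2\times\mathbb F_2$;*
3. *a chain ring of length 3, $\ \mathbb F_2\times\mathbb Z_4$, or $\mathbb F_2\times\mathbb F_2[X]/(X^2)$.*

*Every ring of type 1 or 2 carries such a code. If $R$ is of type 3, then $|C|\ge p^{12}$.*

I do not know whether any ring of type 3 occurs. For every other finite Frobenius ring, Theorem B decides existence. For example, primitive codes exist over $\mathbb Z_p$ and $\mathbb Z_{p^2}$, and over no other $\mathbb Z_m$ except possibly $\mathbb Z_{p^3}$.

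The third theorem proves the observation of [3] on square orders for a class that includes all non-local rings of odd order.

**Theorem C.** *In Theorem B, suppose that $R=\mathbb F_q\times\mathbb F_{q'}$ with $q,q'>2$, or $R=M_2(\mathbb F_q)$ with $q>2$. Put $d=w_2-w_1$ and $t=w_2/d$. Then $|C|=d^2$ and $n|U|=t(d-1)$, and $\Gamma(C)$ has the Latin square parameters*
$$\bigl(d^2,\ t(d-1),\ d+t^2-3t,\ t(t-1)\bigr).$$

Section 7 applies these theorems to the open cases of [3]. Over rings other than fields, they settle all sixteen orders and exclude 77 of the 82 parameter sets. No computer is used.

## 2. Preliminaries

We use the following standard facts [2, 4, 10, 11]. The ring $R$ is self-injective and has a generating character $\chi$. Every additive character of $R$ has the form $a\mapsto\chi(ba)$, and $\ker\chi$ contains no nonzero left or right ideal. The homogeneous weight is
$$w(a)=|U|-\varphi(a),\qquad \varphi(a)=\sum_{u\in U}\chi(au).$$
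The function $\varphi$ is integer-valued, does not depend on $\chi$, and satisfies $\varphi(ua)=\varphi(a)$ for $u\in U$. Moreover:

- On a product $A\times B$ we have $\varphi(a,b)=\varphi_A(a)\varphi_B(b)$.
- On $M_m(\mathbb F_q)$, a matrix of rank one has $\varphi=-|U|/(q^m-1)$. For $m=2$, a matrix of rank two has $\varphi=q$.
- On a local ring with residue field $\mathbb F_q$, the nonzero elements of the socle have $\varphi=-|U|/(q-1)$, and $\varphi$ vanishes outside the socle.

For a regular two-weight code $C$, put
$$v=|C|,\qquad k=n|U|,\qquad r=k-w_1,\qquad s=w_2-k,\qquad d=w_2-w_1=r+s,$$
and define
$$f(c)=k-w(c)=\sum_{i=1}^n\varphi(c_i)=\sum_{i=1}^n\sum_{u\in U}\chi(c_iu).$$
Thus $f(0)=k$, while $f=r$ on words of weight $w_1$ and $f=-s$ on words of weight $w_2$. Honold [4, §3] showed that a regular projective two-weight code is primitive if and only if $r\neq0$.

For a right ideal $I$, let $IC$ be the additive subgroup of $C$ generated by all $ac$ with $a\in I$ and $c\in C$. It need not be a submodule. If $I=aR$, then $IC=aC$. By regularity, every coordinate projection maps $IC$ onto $I$.

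Part (a) of the next lemma is the known averaging property of the homogeneous weight (see [4, §2] and [9, §4]), applied to these subgroups.

**Lemma 1.** *Let $C$ be a regular two-weight code, $I$ a nonzero right ideal, and $K=IC$.*

(a) *The sum of $f$ over any coset of $K$ in $C$ is zero.*

(b) *We have $s>0$ and $w_2\le s|K|$. Equality holds if and only if $f=-s$ on $K\setminus\{0\}$.*

(c) *Every coset other than $K$ contains exactly $s|K|/d$ words of weight $w_1$. In particular, if $K\ne C$, then $d$ divides $s|K|$ and $s\le d$.*

*Proof.* Each character $c\mapsto\chi(c_iu)$ is nontrivial on $K$, because $Iu=I$ is not contained in $\ker\chi$. It therefore sums to zero on each coset, which gives (a).

By (a),
$$-k=\sum_{c\in K\setminus\{0\}}f(c)\ge -s(|K|-1).$$
Since $k>0$ and $w_2=k+s$, this gives (b).

If a coset other than $K$ contains $N$ words of weight $w_1$, then $0=rN-s(|K|-N)=dN-s|K|$. Since $N\le|K|$, this gives (c). ∎

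The next lemma is known [3, 4]. We include its short proof.

**Lemma 2.** *Let $C$ be a regular projective two-weight code. Then $d$ divides $w_1$, $w_2$ and $v$, the restricted eigenvalues of $\Gamma(C)$ are $(v-w_2)/d$ and $-w_2/d$, and*
$$v(k-rs)=w_1w_2. \tag{1}$$

*Proof.* The $k$ nontrivial characters $c\mapsto\chi(c_iu)$ of $C$ are distinct. Indeed, if $\chi(c_iu-c_ju')=1$ for all $c$, then the left ideal $\{c_iu-c_ju':c\in C\}$ is zero. Projectivity gives $i=j$, and regularity then gives $u=u'$.

Hence $\sum_c f(c)=0$ and $\sum_cf(c)^2=kv$. The product $(f(c)-r)(f(c)+s)$ equals $w_1w_2$ at $c=0$ and vanishes elsewhere. Summing it over $C$ gives (1).

The indicator function of the words of weight $w_1$ is $(f+s-w_2\mathbf 1_{\{0\}})/d$. Its Fourier sum at a nontrivial character is $(v-w_2)/d$ if the character is one of the $k$ above, and $-w_2/d$ otherwise. Both cases occur, because $f$ is not constant on $C\setminus\{0\}$. These two numbers are the restricted eigenvalues of $\Gamma(C)$. They are rational algebraic integers, hence integers. ∎

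## 3. Proof of Theorem A

**Lemma 3.** *If a regular two-weight code has $r=0$, then $R$ is local.*

*Proof.* Here $s=d$. By Lemma 1(c), every word of weight $w_2$ lies in $IC$, for every nonzero right ideal $I$. If $\varepsilon\neq0,1$ were an idempotent, such a word would lie in $\varepsilon C\cap(1-\varepsilon)C=0$. So $R$ has no nontrivial idempotents, and a finite ring with this property is local. ∎

*Proof of Theorem A.* Suppose that $R$ has characteristic $m_1m_2$, with $m_1,m_2>1$ coprime. Put $K_i=m_iC$, the subgroup belonging to the nonzero ideal $m_iR$.

The group $K_1$ is annihilated by $m_2$, and $K_2$ by $m_1$. Thus $K_1$ and $K_2$ are nonzero subgroups of coprime orders, so both are proper. By Lemma 1(c), $d$ divides both $s|K_1|$ and $s|K_2|$, and hence divides $s$. Since $0<s\le d$, we get $s=d$, that is, $r=0$. By Lemma 3, $R$ is local. But a finite local ring has prime power characteristic, a contradiction.

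So the characteristic of $R$ is a power of a prime $p$, and so are $|R|$ and $|C|$. If $C$ is projective, Lemma 2 shows that $d$ is a power of $p$ dividing $w_1$ and $|C|$. ∎

## 4. The length is at most three

In Sections 4 and 5, $C$ is a primitive regular projective two-weight code. We assume $\ell(R)\ge2$, since otherwise $R$ is a field. Define
$$h=\min\{|IC| : I\text{ is a nonzero right ideal of }R\}.$$
By Theorem A, $h$ is a power of $p$, and $h>1$. We will prove that
$$h^{\ell(R)}\le v<h^4.$$

**Lemma 4.** *If $I'\subsetneq I$ are right ideals, then $|IC|\ge h\,|I'C|$. Consequently, if $I$ has composition length $j$, then*
$$|IC|\ge h^j\qquad\text{and}\qquad v\ge h^{\ell(R)-j}\,|IC|.$$
*In particular, $v\ge h^{\ell(R)}$.*

*Proof.* Choose an additive character of $R$ that is trivial on $I'$ but not on $I$, and write it as $a\mapsto\chi(ba)$. The right ideal $bI'$ lies in $\ker\chi$, so it is zero. The right ideal $bI$ is nonzero.

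Left multiplication by $b$ is an additive map from $IC$ onto $(bI)C$. Its kernel contains $I'C$, and its image has at least $h$ elements. This proves the first claim. The others follow by applying it along a composition series of $R_R$ through $I$. ∎

In particular $h<v$. Lemma 1(c), applied to a subgroup $IC$ of order $h$, gives $r\ge0$. Primitivity then gives $r>0$, so $0<s<d$. Put
$$t=w_2/d,\qquad x=\gcd(s,d),\qquad e=d/x.$$
Then $t\ge2$ is an integer and $w_1=d(t-1)$. The numbers $x$ and $e$ are powers of $p$. Moreover $e>1$, and $e$ is the denominator of $s/d$ in lowest terms.

**Lemma 5.** *We have $e\mid h$ and $x\le r<h-1$, and*
$$v\le \frac{e^2h^2}{p^2}\le\frac{h^4}{p^2}. \tag{2}$$

*Proof.* Apply Lemma 1 to a subgroup $IC$ of order $h$. Part (c) gives $e\mid h$. Part (b) gives $t\le sh/d<h$ and $k\le s(h-1)$.

By (1), $rs<k$, so $r<h-1$. As $x$ divides $r=d-s>0$, we have $x\le r$.

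Next, $x$ divides both $k=dt-s$ and $rs$. By (1), $vx$ therefore divides $w_1w_2=e^2x^2t(t-1)$. Let $y$ be the largest power of $p$ dividing $t(t-1)$. Since $v$ is a power of $p$,
$$v\le e^2xy.$$
The integers $t$ and $t-1$ are coprime, so $y\le t<h$. Thus $x$ and $y$ are powers of $p$ smaller than $h$, and each is at most $h/p$. ∎

Lemmas 4 and 5 prove that $\ell(R)\le3$.

## 5. Rings of length two and three

Call $C$ *tight* if $w_2=sh$. In that case $k=s(h-1)$ and $dt=sh$, and (1) becomes
$$v\,(h-1-r)=dh\,(t-1). \tag{3}$$

**Lemma 6.** *Let $I$ be a nonzero right ideal. Suppose that an integer $m>1$, coprime to $p$, divides $\varphi(a)$ for all $a\in I$. Then $C$ is tight, $|IC|=h$, and $I$ is a minimal right ideal.*

*Proof.* All entries of words of $IC$ lie in $I$, so $m$ divides every value of $f$ on $IC$. These values sum to zero, and $k,r>0$, so $-s$ is one of them. The value $r$ cannot also occur, since $m$ does not divide the $p$-power $r+s=d$.

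Lemma 1(b) now gives $s|IC|=w_2\le sh$. Hence $|IC|=h$ and $C$ is tight. By Lemma 4, $I$ is minimal. ∎

**Lemma 7.** *If $C$ is tight and $v\ge h^3$, then $v=h^3$ and $e=h$.*

*Proof.* Suppose that $p$ divides $t$. Then (3) shows that $v$ divides $dh$. This is impossible, since $dh=exh<h^3$ by Lemma 5.

So $p\nmid t$, and $t/h$ is the fraction $s/d$ in lowest terms. Hence
$$e=h,\qquad d=xh,\qquad s=xt,\qquad r=x(h-t).$$
Put $b=h-1-r$, so that $0<b<h$. Put $g=v/h^2$, which is a multiple of $h$. By (3),
$$gb=x(t-1)=x(h-1)-r=(x-1)(h-1)+b.$$
Thus
$$(g-1)\,b=(x-1)(h-1).$$
Reducing modulo $h$ gives $b\equiv x-1 \pmod h$. Both numbers lie between $0$ and $h-1$, so $b=x-1$. Cancelling $b>0$ gives $g=h$. ∎

**Lemma 8.** *If $z\in R$ satisfies $z\ne0$ and $z^2=0$, then $pe$ divides $|zC|$.*

*Proof.* Choose $c\in C$ with $zc\ne0$. Then $c\notin zC$, because $z^2=0$. Left multiplication by the unit $1+z$ preserves weights, and it acts on the coset $c+zC$ as translation by $zc$.

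The words of weight $w_1$ in this coset therefore form a union of cosets of the nontrivial additive $p$-group generated by $zc$. So $p$ divides their number, which by Lemma 1(c) is
$$\frac sx\cdot\frac{|zC|}{e}.$$
Since $s/x$ is coprime to $p$, the lemma follows. ∎

**Lemma 9.** *Suppose that $\ell(R)=3$, and that some $z$ with $z^2=0$ generates a minimal right ideal. Then $C$ is not tight.*

*Proof.* If $C$ were tight, Lemmas 4 and 7 would give $v=h^3$ and $e=h$. Lemma 4 would then give $|zC|\le v/h^2=e$, contrary to Lemma 8. ∎

We also need an elementary fact about rings.

**Lemma 10.** *A finite Frobenius ring of length at most three is a direct product of matrix rings over fields and at most one chain ring of length two or three.*

*Proof.* Write $R_R=\bigoplus P_i$ with each $P_i$ indecomposable. Every $P_i$ is projective and injective. If $P_i$ is simple, then any nonzero map $P_i\to P_j$ or $P_j\to P_i$ splits, and so is an isomorphism.

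Hence $R\cong\operatorname{End}(R_R)$ is the product of a semisimple ring and $S=\operatorname{End}(P)$, where $P$ is the sum of the non-simple $P_j$. There is at most one such summand, so $S$ is zero or local. A local Frobenius ring has a unique maximal and a unique minimal right ideal. If its length is at most three, its right ideals therefore form a chain. ∎

### Proof of Theorem B: the list of rings

We know that $\ell(R)\le3$ and that $|R|$ is a power of $p$. If $\ell(R)\le2$, Lemma 10 shows that $R$ is of type 1.

Let $\ell(R)=3$, and suppose that $R$ is not a chain ring. By Lemma 10, either $R=M_3(\mathbb F_q)$, or $R=\mathbb F_q\times A$ with $\ell(A)=2$.

*Case $R=M_3(\mathbb F_q)$.* On a minimal right ideal, $\varphi$ takes the values $|U|$ and $-(q^3-q)(q^3-q^2)$. Both are divisible by $q+1$, so $C$ is tight by Lemma 6. This contradicts Lemma 9, with $z$ the matrix unit $E_{12}$.

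*Case $R=\mathbb F_q\times A$.* On the right ideal $0\times A$ we have $\varphi=(q-1)\varphi_A$. This right ideal is not minimal, so Lemma 6 forces $q=2$.

If $A$ is a product of two fields, the same argument applies to each of the three factors of $R$. Then $R=\mathbb F_2\times\mathbb F_2\times\mathbb F_2$.

Otherwise $A$ is $M_2(\mathbb F_{q'})$ or a chain ring of length two with residue field $\mathbb F_{q'}$, where $q'$ is even. Lemma 9 applies, with $z\in 0\times A$ a matrix unit $E_{12}$ or a generator of the radical. So $C$ is not tight.

On $\mathbb F_2\times0$ we have $\varphi=\pm|A^\times|$. By Lemma 6, $|A^\times|$ must be a power of 2. In the matrix case it is divisible by the odd number $q'+1$, which is impossible. In the chain ring case it equals $q'(q'-1)$, so $q'=2$. Then $A$ is $\mathbb Z_4$ or $\mathbb F_2[X]/(X^2)$. ∎

### Proof of Theorem B: the bound for type 3

Here $R=S$ or $R=\mathbb F_2\times S$, where $S$ is a chain ring that is not a field. Let $z$ generate the minimal ideal of $S$, so that $z^2=0$. We claim that
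$$v\ge h\,|zC|^2.$$

If $R=S$, then $zR$ lies in every nonzero right ideal. So $|zC|=h$, and the claim follows from Lemma 4.

If $R=\mathbb F_2\times S$, write $C=C_1\oplus C_2$ accordingly. Then $|C_1|\ge h$. Multiplication by $z$ on $C_2$ has image $zC$, which is contained in its kernel. Hence $|C_2|\ge|zC|^2$, and the claim follows.

Lemma 8 and (2) now give
$$hp^2e^2\le v\le e^2h^2/p^2.$$
Thus $h\ge p^4$, and $v\ge h^3\ge p^{12}$. ∎

### Proof of Theorem C

Write $R=I_1\oplus I_2$ with $I_1,I_2$ minimal right ideals. Lemma 6 applies to both. For the product take $m=q'-1$ and $m=q-1$, and for the matrix ring take $m=q-1$. So $C$ is tight and $|I_1C|=|I_2C|=h$.

Since $C=I_1C+I_2C$, we have $v\le h^2$. By Lemma 4, $v=h^2$. Now (3) reads
$$h(h-1-r)=dt-d=sh-d.$$
Using $r+s=d$, this becomes $h(h-1)=d(h-1)$. Hence $d=h$, $s=t$ and $k=t(d-1)$.

Since $f$ sums to zero on $C$, the number of words of weight $w_1$ is $(sv-w_2)/d=t(d-1)$. This is the degree of $\Gamma(C)$. By Lemma 2, the restricted eigenvalues are $d-t$ and $-t$. These data give the stated parameters. ∎

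## 6. Constructions

To complete Theorem B, we give a code over each ring of type 1 or 2. Each code below is regular and projective. So it is enough to check that $f$ takes exactly two values $r>-s$ on nonzero words, with $0<r<k$. The underlying configurations are classical [12] or appear in [2, 3, 5].

**Fields.** For $q>2$ take $C=\mathbb F_q^2$. Here $k=2(q-1)$, and the values are $q-2$ and $-2$. For $q=2$ take the even-weight code of length 5. Here $k=5$, and the values are $1$ and $-3$.

**The ring $M_2(\mathbb F_q)$.** Take $n=1$ and $C=R$. Here $k=(q^2-1)(q^2-q)$, and the values are $q$ and $-(q^2-q)$.

**Chain rings of length two** [2, §6]. Let the residue field be $\mathbb F_q$. Take a $2\times(q+1)$ generator matrix whose columns reduce to representatives of the $q+1$ points of $\mathrm{PG}(1,q)$.

A nonzero word has either $q$ unit entries and one entry in the radical, or $q$ nonzero entries in the radical and one zero entry. The values of $f$ are therefore $q^2-q$ and $-q$, and $k=q^3-q$.

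**Products of fields.** Let $R=\mathbb F_{q_1}\times\dots\times\mathbb F_{q_m}$, where all factors are subfields of $\mathbb F_Q$. Let $\Omega\subseteq(\mathbb F_Q^\times)^m$ be invariant under componentwise multiplication by $U$, and let $Y$ be a set of orbit representatives. For $a\in\mathbb F_Q^m$ define $c(a)\in R^Y$ by
$$c(a)_y=\bigl(\operatorname{Tr}_{Q/q_1}(a_1y_1),\dots,\operatorname{Tr}_{Q/q_m}(a_my_m)\bigr).$$

These words form an $R$-linear code. It is regular because every $y_j$ is nonzero. It is projective because the trace forms are nondegenerate and the elements of $Y$ lie in different orbits. If $\psi$ is the canonical additive character of $\mathbb F_Q$, then
$$k=|\Omega|,\qquad f(c(a))=\sum_{y\in\Omega}\psi(a\cdot y).$$

For $R=\mathbb F_q\times\mathbb F_{q'}$, take $Q>2$ and $\Omega=(\mathbb F_Q^\times)^2$. Then $k=(Q-1)^2$, and the values for $a\neq0$ are $1$ and $-(Q-1)$.

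For $R=\mathbb F_2\times\mathbb F_2\times\mathbb F_2$, let $Q\ge4$ be a power of 2. Let $\mathcal H$ be a hyperoval of $\mathrm{PG}(2,Q)$, such as a conic together with its nucleus. It has $Q+2$ points and meets every line in 0 or 2 points.

There are $Q(Q-1)/2$ lines missing $\mathcal H$, and only $Q/2$ of them pass through any point outside $\mathcal H$. So three of these lines are not concurrent. Take them as the coordinate lines. The set $\Omega$ of all vectors representing points of $\mathcal H$ then lies in $(\mathbb F_Q^\times)^3$. We have $k=(Q+2)(Q-1)$, and for $a\ne0$,
$$f(c(a))=Q\,|\mathcal H\cap a^\perp|-(Q+2)\in\{Q-2,\ -(Q+2)\}.$$
This gives a primitive code of order $Q^3$ over a ring of length three. The proof of Theorem B is complete. ∎

## 7. Consequences

If primitivity is not required, as in the main theorem of [3], only two rings remain undecided.

**Corollary 11.** *Let $R$ be a finite Frobenius ring other than $\mathbb F_2\times\mathbb Z_4$ and $\mathbb F_2\times\mathbb F_2[X]/(X^2)$. A regular projective two-weight code over $R$ exists if and only if $R$ is local, a product of two fields of equal characteristic, $M_2(\mathbb F_q)$, or $\mathbb F_2\times\mathbb F_2\times\mathbb F_2$.*

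*Proof.* Necessity follows from Lemma 3 and Theorem B. For a local ring that is not a field, take $C=R$. Section 6 covers the other rings. ∎

We now turn to the open cases of [3, §4.4]. As there, "code" now means a primitive regular projective two-weight code. The sixteen undecided orders are
$$96,\ 144,\ 243,\ 288,\ 320,\ 324,\ 400,\ 486,\ 512,\ 576,\ 640,\ 768,\ 784,\ 800,\ 1200,\ 1296.$$

**Corollary 12.** *Of these orders, exactly one, namely 512, is the order of a code over a ring that is not a field.*

*Proof.* Theorem A excludes all orders except 243 and 512. The hyperoval construction with $Q=8$ gives 512.

Suppose that $v=243$ and $R$ is not a field. By Theorems B and C, $R$ is a chain ring of length two. Lemma 4 gives $h\le9$. If $z$ generates the radical, then $|zC|=h$, so Lemma 8 gives $e\le3$. Then (2) gives $v\le81$, a contradiction. ∎

So the orders are always prime powers, as the search in [3] suggested, but they need not be squares even when $R$ is not a field.

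**Corollary 13.** *Of the 82 parameter sets listed in [3], 70 arise from no code over any finite Frobenius ring. Over rings that are not fields, all are excluded except possibly the five with 1024 vertices and degree $561$, $594$, $627$, $660$ or $858$.*

*Proof.* Only twelve of the sets have prime power order: two of order 729 and ten of order 1024. Theorem A excludes the other 70.

Suppose that $R$ is not a field. Lemmas 1(b) and 4 give
$$w_2\le sh\le(w_2-k)\sqrt v.$$
The table in [3] lists $w_2$. It also lists $k$, which is the multiplicity $m_2$ by [3, Corollary 17]. Six sets violate the inequality:

| $v$ | degree | $k$ | $w_2$ | $(w_2-k)\sqrt v$ |
|---|---|---|---|---|
| 729 | 140 | 588 | 594 | 162 |
| 1024 | 165 | 858 | 864 | 192 |
| 1024 | 363 | 660 | 672 | 384 |
| 1024 | 396 | 627 | 640 | 416 |
| 1024 | 429 | 594 | 608 | 448 |
| 1024 | 462 | 561 | 576 | 480 |

The other set of order 729 has $k=140$. By Theorem B, either $R$ is a chain ring that is not a field, or Theorem C applies. In the first case 3 divides $|U|$, and hence $k$. In the second case 26 divides $k$. Neither holds for $k=140$. ∎
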